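\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\thh}{\widetilde{\mathcal{H}}}
\newcommand{\gf}{\mathcal{G}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\tr}[1]{{}^t\!#1}

\begin{document}

\begin{abstract}
We prove the uniqueness of Klyachko models for all irreducible
Casselman--Wallach representations of $GL_n(\rr)$ and $GL_n(\cc)$.
Consequently the sum of the Klyachko models is multiplicity free
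over every local field, and every irreducible unitary representation
of $GL_n(\rr)$ or $GL_n(\cc)$ occurs in it exactly once.
\end{abstract}

\title{Uniqueness of Klyachko models over archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{intro}

This paper proves that the mixed Whittaker-symplectic models of
Klyachko \cite{kly} have multiplicity at most one over $\rr$ and
$\cc$. Over a non-archimedean local field, Offen and Sayag
\cite{os2} proved that these models are unique and pairwise
disjoint. Over $\rr$ and $\cc$, disjointness \cite{aos} and
existence for unitary representations \cite{goss} have been known
since 2012. Uniqueness is the remaining statement, and with it the
theorem of Offen and Sayag holds over every local field.

We first recall the models. Let $F$ be a local field and $\psi$ a
non-trivial unitary character of $F$. Write $U_r$ for the group of
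upper unitriangular matrices in $GL_r(F)$, let
$w_k=(\delta_{i+j,k+1})\in GL_k(F)$, and put
\[
J_{2k}=\begin{pmatrix}0&w_k\\-w_k&0\end{pmatrix},\qquad
Sp_{2k}=\{\eta\in GL_{2k}(F):\tr\eta J_{2k}\eta=J_{2k}\}.
\]
A decomposition $n=r+2k$ with $r,k\ge0$ determines the subgroup
\[
H_{r,2k}=\left\{\begin{pmatrix}u&X\\0&\eta\end{pmatrix}:
u\in U_r,\ X\in M_{r\times 2k}(F),\ \eta\in Sp_{2k}\right\}
\]
of $GL_n(F)$ and its character
\[
\psi_{r,2k}\begin{pmatrix}u&X\\0&\eta\end{pmatrix}
=\psi(u_{1,2}+\cdots+u_{r-1,r}).
\]
The Klyachko model $\mathcal M_{r,2k}$ is the representation of
$GL_n(F)$ smoothly induced from $\psi_{r,2k}$. Representations are
understood to be smooth if $F$ is non-archimedean. If $F$ is
archimedean they are Casselman--Wallach representations (smooth
admissible Fr\'echet representations of moderate growth and finite
length), and linear maps are required to be continuous. Evaluation
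at the identity identifies $\Hom_{GL_n(F)}(\pi,\mathcal M_{r,2k})$
with $\Hom_{H_{r,2k}}(\pi,\psi_{r,2k})$. Our main result is as
follows.

\begin{theorem}\label{thm: main}
Let $F$ be any local field. Every irreducible representation $\pi$
of $GL_n(F)$ satisfies
\begin{equation}\label{eq: main}
\sum_{k=0}^{[n/2]}\dim_\cc
\Hom_{H_{n-2k,2k}}(\pi,\psi_{n-2k,2k})\le1.
\end{equation}
\end{theorem}

For non-archimedean $F$ this is \cite[Theorem 1]{os2}. For
archimedean $F$, Aizenbud, Offen and Sayag \cite{aos} proved that at
most one term in \eqref{eq: main} is non-zero. What we prove is that
each term is at most one. To our knowledge this was previously known
only at the two ends of the family. The case $k=0$ is the uniqueness
of Whittaker models, which goes back to Shalika \cite{sha}. The case
$r=0$ is due to Sayag \cite{say} over $\cc$ and to Aizenbud and
Sayag \cite{as} over $\rr$; its $p$-adic counterpart is a theorem of
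Heumos and Rallis \cite{hr}.

Let $\pi$ be an irreducible unitary representation of $GL_n(\rr)$ or
$GL_n(\cc)$, let $\pi^\infty$ be its space of smooth vectors, and
let $r(\pi)$ be the number of odd parts of its $SL(2)$-type, a
partition of $n$ read off from the classification of the unitary
dual. Gourevitch, Offen, Sahi and Sayag \cite[Theorem A]{goss}
showed that $\pi^\infty$ admits the Klyachko model with $r=r(\pi)$.
Theorem \ref{thm: main} therefore gives the exact multiplicities.

\begin{corollary}\label{cor: unitary}
Let $F$ be $\rr$ or $\cc$, let $\pi$ be an irreducible unitary
representation of $GL_n(F)$ and let $n=r+2k$. Then
\[
\dim_\cc\Hom_{H_{r,2k}}(\pi^\infty,\psi_{r,2k})=
\begin{cases}1&r=r(\pi),\\0&r\ne r(\pi).\end{cases}
\]
\end{corollary}

We deduce uniqueness from the following symmetry theorem. The class
of generalized functions of finite order, recalled in
\S\ref{notation}, contains all tempered ones.

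\begin{theorem}\label{thm: dist}
Let $F$ be $\rr$ or $\cc$ and let $n=r+2k$. If $T$ is a generalized
function of finite order on $GL_n(F)$ such that
\[
T(\tr h_1\,g\,h_2)=\psi_{r,2k}(h_1)\psi_{r,2k}(h_2)\,T(g),\qquad
h_1,h_2\in H_{r,2k},
\]
then $T(\tr g)=T(g)$.
\end{theorem}

\begin{remark}
We do not assume that $T$ is an eigenfunction of the Casimir
operator. Such an assumption is made in Shalika's treatment
\cite{sha} of the case $k=0$.
\end{remark}

There is also a global consequence. Let $E$ be a number field with
adele ring $\A$, and use a non-trivial character of $E\backslash\A$
to define the characters $\psi_{r,2k}$ of $H_{r,2k}(\A)$. Let
$\pi=\otimes_v\pi_v$ be an irreducible admissible representation of
$GL_n(\A)$, where the archimedean factor $\pi_\infty$ is the
completed tensor product of irreducible Casselman--Wallach
representations. By a Klyachko form of type $(r,2k)$ on $\pi$ we
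mean an $(H_{r,2k}(\A),\psi_{r,2k})$-equivariant linear form that is
continuous in the factor $\pi_\infty$.

\begin{corollary}\label{cor: global}
The representation $\pi$ has non-zero Klyachko forms of at most one
type. Such a form is unique up to a scalar and is a product of local
Klyachko forms.
\end{corollary}

For the mixed period integrals on the discrete automorphic spectrum,
the factorization was obtained by Offen and Sayag in \cite{os1}.

The outline of our induction is that of \cite[\S6]{os2}: either a
Whittaker block splits off, or one reaches a totally isotropic locus
and descends from $GL_n$ to $GL_{n-2r}$. The symplectic
transvections that lead to this locus go back to Klyachko
\cite{kly}. The obstacle over $\rr$ and $\cc$ is that a distribution
may involve derivatives transversal to its support, so that a study
of individual double cosets is not enough. The usual remedies, the
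Casimir operator and unipotent stabilizers on which the character is
non-trivial (see \cite{sha,jsz}), give information on the support.
Here, however, the lower strata contain double cosets that do carry
equivariant distributions.

We therefore replace the Bruhat decomposition by a chain of
submanifolds, each cut out of the preceding one by invariant
equations. The equations are of two kinds. Those of the first kind
come from explicit smooth families of elements in the Lie algebras
of the stabilizers. They annihilate every equivariant distribution
on the current submanifold, and so exclude transversal derivatives.
Those of the second kind are given by a function which, on the
current submanifold, is invariant under transposition as well.
Multiplying by this function removes the transversal derivatives and
preserves antisymmetry. That normal directions given by invariant
functions are harmless was used by Aizenbud and Sayag at the regular
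nilpotent orbit \cite{as}. The new point is that, by alternating the
two kinds of equations, one can treat every normal direction that
occurs in the induction.

Section \ref{notation} fixes notation. In \S\ref{sec: reduction} we
reduce the results above to a vanishing statement. The tools for
passing to submanifolds are collected in \S\ref{sec: tools}, the
equations of the first kind are found in \S\ref{sec: equations}, and
the induction is carried out in \S\ref{sec: induction}.

\section{Notation}\label{notation}

Except in the proofs of Theorem \ref{thm: main} and Corollary
\ref{cor: global}, $F$ is $\rr$ or $\cc$. We write $G_m=GL_m(F)$,
with $G_0$ the trivial group, and $E_{i,j}$ for the matrix units,
whose size will be clear from the context. All manifolds and Lie
groups are regarded as real, and submanifolds are embedded and may
be empty.

A generalized function on a manifold $Z$ is a continuous linear form
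on the space of test densities (smooth densities of compact
support). It has \emph{finite order} if there is one integer $N$
such that, on the test densities supported in any given compact set,
it is bounded by a multiple of a $C^N$-norm. Let $\gf(Z)$ be the
space of generalized functions of finite order. Finite order is
preserved by multiplication by smooth functions, by pullback along
submersions, and by integration against a test density in one factor
of a product. A tempered generalized function on $G_m$ has finite
order, since it is bounded by finitely many Schwartz seminorms. If a
Lie group $K$ acts on $Z$ from the right and $\chi$ is a character
of $K$, we put
\[
\gf(Z)^{K,\chi}=\{T\in\gf(Z):T(z\cdot\kappa)=\chi(\kappa)T(z)
\text{ for all }\kappa\in K\}.
\]
We say that a smooth function $m:Z\to F$ \emph{annihilates} $T$ if
$\re(\lambda m)\,T=0$ for all $\lambda\in F$. In that case every
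$F$-multiple of $m$ annihilates $T$, and so does the sum of two such
functions.

Given $n=r+2k$, set $G=G_n$, $H=H_{r,2k}$, $J=J_{2k}$ and
$\hh=H\times H$. Let $\thh=\hh\rtimes\{1,\tau\}$, where $\tau$
interchanges the two factors. This group acts on $G$ from the right
by
\[
g\cdot(h_1,h_2)=\tr h_1\,g\,h_2,\qquad g\cdot\tau=\tr g,
\]
and it has the character $\theta$ given by
\[
\theta(h_1,h_2)=\psi_{r,2k}(h_1)\psi_{r,2k}(h_2),\qquad
\theta(\tau)=-1.
\]
For an $\thh$-stable submanifold $Z$ of $G$ we write
\[
\ee(Z)=\ee_{r,2k}(Z)=\gf(Z)^{\thh,\theta}.
\]

The Lie algebra $\lh$ of $H$ is the $F$-vector space of matrices
$\left(\begin{smallmatrix}N&P\\0&Q\end{smallmatrix}\right)$ with $N$
strictly upper triangular of size $r$, $P$ arbitrary, and $JQ$
symmetric. For $X\in\lh$ let $\nu(X)=X_{1,2}+\cdots+X_{r-1,r}$. Then
\begin{equation}\label{eq: dtheta}
d\theta(X_1,X_2)=d\psi\bigl(\nu(X_1)+\nu(X_2)\bigr),
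\end{equation}
and $d\psi(z)=\sqrt{-1}\,\re(\alpha z)$ for some
$\alpha\in F^\times$. Finally, $\tr J=J^{-1}=-J$, and so
$\eta J\,\tr\eta=J$ for $\eta\in Sp_{2k}$.

\section{Reduction to invariant distributions}\label{sec: reduction}

All our results follow from the next proposition, which is proved in
\S\ref{sec: induction}.

\begin{proposition}\label{prop: vanishing}
For every $n=r+2k$ and every $\psi$ we have $\ee_{r,2k}(G_n)=0$.
\end{proposition}

\subsection{Proposition \ref{prop: vanishing} implies Theorems
\ref{thm: main} and \ref{thm: dist}}\label{subsec: implies}

If $T$ is as in Theorem \ref{thm: dist}, then $T(g)-T(\tr g)$
belongs to $\ee(G)$. Thus Theorem \ref{thm: dist} holds.

For Theorem \ref{thm: main} we may assume, by \cite[Theorem 1]{os2},
that $F$ is archimedean. We use three known results.
\begin{enumerate}
\item The Gelfand--Kazhdan criterion, in the form of Sun and Zhu
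\cite[Theorem 2.3(a)]{sz}. Let $S_1,S_2$ be closed subgroups of $G$
with characters $\chi_1,\chi_2$. Suppose that every tempered
generalized function $T$ on $G$ with
$T(s_1gs_2)=\chi_1(s_1)\chi_2(s_2)^{-1}T(g)$ for all $s_i\in S_i$ is
invariant under transposition. Then every irreducible representation
$\rho$, with contragredient $\tilde\rho$, satisfies
\[
\dim\Hom_{S_1}(\rho,\chi_1)\cdot\dim\Hom_{S_2}(\tilde\rho,\chi_2)\le1.
\]
\item If $\pi$ is irreducible, then $g\mapsto\pi(\tr g^{-1})$ is
isomorphic to $\tilde\pi$ \cite[Theorem 2.4.2]{ags}.
\item If $\pi$ is irreducible, then
$\Hom_{H_{r,n-r}}(\pi,\psi_{r,n-r})\ne0$ for at most one $r$
\cite{aos}.
\end{enumerate}
Take $S_1=\tr H$ with $\chi_1(\tr h)=\psi_{r,2k}(h)^{-1}$, and
$S_2=H$ with $\chi_2=\psi_{r,2k}$. The hypothesis of (1) holds by
Theorem \ref{thm: dist} for the character $\psi^{-1}$. Let
$\rho(g)=\pi(\tr g^{-1})$. Directly from the definitions,
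$\Hom_{S_1}(\rho,\chi_1)=\Hom_H(\pi,\psi_{r,2k})$, while
$\tilde\rho\simeq\pi$ by (2). Hence
\[
\bigl(\dim\Hom_H(\pi,\psi_{r,2k})\bigr)^2\le1.
\]
Together with (3) this proves Theorem \ref{thm: main}, and with it
Corollary \ref{cor: unitary}.

\subsection{Theorem \ref{thm: main} implies Corollary \ref{cor: global}}

A Klyachko form is determined by its values on pure tensors. Let
$\ell$ be a non-zero one, and choose $\xi=\otimes_v\xi_v$ with
$\ell(\xi)=1$. Varying only the factor at $v$ gives a local Klyachko
form $\ell_v$ of the same type, with $\ell_v(\xi_v)=1$. By Theorem
\ref{thm: main} the type is determined by $\pi_v$, and $\ell_v$
spans the space of local forms of that type. Let $\ell'$ be any
Klyachko form of this type, and let $\zeta=\otimes_v\zeta_v$ be a
pure tensor with $\zeta_v=\xi_v$ for almost all $v$. Changing one
factor at a time, we find
$\ell'(\zeta)=\ell'(\xi)\prod_v\ell_v(\zeta_v)$. This proves the
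corollary.

\section{Reduction to submanifolds}\label{sec: tools}

In this section a Lie group $K$ acts from the right on a manifold
$Z$, and $\chi$ is a character of $K$. The four lemmas below are
elementary. We include the proofs because we need to keep track of
the order and of the character.

\begin{lemma}\label{lemma: stabilizer}
Let $\xi:Z\to\operatorname{Lie}(K)$ be a smooth map such that
$\xi(z)$ lies in the Lie algebra of the stabilizer of $z$ for every
$z$. Then $(d\chi\circ\xi)\,T=0$ for all $T\in\gf(Z)^{K,\chi}$.
\end{lemma}

\begin{proof}
Write $\xi=\sum_if_i\xi_i$ in a real basis $(\xi_i)$ of
$\operatorname{Lie}(K)$, and let $v_i$ be the vector field on $Z$
defined by $\xi_i$. Then $v_iT=d\chi(\xi_i)T$. By assumption
$\sum_if_iv_i$ is the zero vector field. Applying it to $T$ gives
the lemma.
\end{proof}

\begin{lemma}\label{lemma: restriction}
Let $K$ act linearly on a finite dimensional real vector space $W$,
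preserving a Lebesgue measure $dw$. Let $f:Z\to W$ be a
$K$-equivariant submersion and let $Z'=f^{-1}(0)$. Suppose that
there is a non-zero $T\in\gf(Z)^{K,\chi}$ such that
$(\lambda\circ f)\,T=0$ for every real linear form $\lambda$ on $W$.
Then $\gf(Z')^{K,\chi}\ne0$.
\end{lemma}

\begin{proof}
The differential of $f$ identifies the normal bundle of $Z'$ with
$Z'\times W$. Restricting a test density $\mu$ on $Z$ to $Z'$ and
dividing by $dw$, we obtain a test density $\mu'$ on $Z'$. The map
$\mu\mapsto\mu'$ is onto, and it commutes with $K$ because $dw$ is
invariant. Let $f_1,\dots,f_d$ be the coordinates of $f$. By
Hadamard's lemma and a partition of unity, the kernel of this map
consists of the sums $\sum_if_i\mu_i$ with test densities $\mu_i$.
Hence $T(\mu)=T'(\mu')$ for a unique linear form $T'$, which is
non-zero and $(K,\chi)$-equivariant. In local coordinates $(y,f)$ we
have $T=T'(y)\otimes\delta_0(f)$, and $T'$ is obtained by
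integrating $T$ against a bump function of $f$. Thus $T'$ is a
generalized function of finite order.
\end{proof}

The next lemma is the reason for working with generalized functions
of finite order.

\begin{lemma}\label{lemma: multiply}
Let $c:Z\to F$ be a smooth $K$-invariant function. If
$\gf(Z)^{K,\chi}$ contains a non-zero element supported in
$c^{-1}(0)$, then it contains a non-zero element annihilated by $c$.
\end{lemma}

\begin{proof}
Let $T$ be the given element and let its order be at most $N$. For
$p,q\ge0$ the generalized function $T_{p,q}=(\re c)^p(\im c)^q\,T$
lies in $\gf(Z)^{K,\chi}$. A distribution of order at most $N$
vanishes on every test function whose derivatives of order at most
$N$ vanish on its support \cite[Theorem 2.3.3]{hor}. Therefore
$T_{p,q}=0$ if $p+q>N$. A non-zero $T_{p,q}$ with $p+q$ maximal is
annihilated by $c$.
\end{proof}

Call a submanifold $S\subseteq Z$ a \emph{slice} if the action map
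$S\times K\to Z$ is a surjective submersion. The following is a form
of Harish-Chandra's submersion principle.

\begin{lemma}\label{lemma: slice}
Let $S$ be a slice. There is an injective linear map $T\mapsto T_S$
from $\gf(Z)^{K,\chi}$ to $\gf(S)$ such that
$T_S(z\cdot\kappa_0)=\chi(\kappa_0)T_S(z)$ for every $\kappa_0\in K$
with $S\cdot\kappa_0=S$.
\end{lemma}

\begin{proof}
Pullback along a surjective submersion is injective and preserves
finite order. The pullback of $T$ to $S\times K$ transforms by
$\chi$ under right translations in $K$, so it equals
$T_S\otimes\chi$ for a unique $T_S\in\gf(S)$. It is also invariant
under $(z,\kappa)\mapsto(z\cdot\kappa_0,\kappa_0^{-1}\kappa)$, since
this map preserves the fibres of the action map. This gives the last
assertion.
\end{proof}

\section{The stabilizer equations made explicit}\label{sec: equations}

Fix $n=r+2k$ with $r>0$. We apply Lemma \ref{lemma: stabilizer} in
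the following form. Let $Z\subseteq G$ be an $\thh$-stable
submanifold, and let $X_1,X_2:Z\to\lh$ be smooth maps such that
\begin{equation}\label{eq: stabilizes}
\tr X_1(g)\,g+g\,X_2(g)=0,\qquad g\in Z.
\end{equation}
Then
\begin{equation}\label{eq: annihilates}
\text{the function }g\mapsto\nu(X_1(g))+\nu(X_2(g))
\text{ annihilates every element of }\ee(Z).
\end{equation}
Indeed, \eqref{eq: stabilizes} says that $(X_1(g),X_2(g))$ lies in
the Lie algebra of the stabilizer of $g$. The same is true of
$(\lambda X_1(g),\lambda X_2(g))$ for all $\lambda\in F$, and
\eqref{eq: annihilates} follows from \eqref{eq: dtheta}.

\subsection{The filtration by antidiagonals}

For $1\le s\le2r$ let
\[
L_s=\{y\in M_{r\times r}(F):y_{i,j}=0\text{ whenever }i+j\le s\}.
\]
Thus $L_1=M_{r\times r}(F)$ and $L_{2r}=0$. The spaces $L_s$ are
stable under transposition. For $u_1,u_2\in U_r$ the map
$y\mapsto\tr u_1\,y\,u_2$ preserves $L_s$ and induces the identity
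on $L_s/L_{s+1}$.

For an $r\times r$ matrix $y$ we use the convention that
$y_{i,r+1}=y_{r+1,j}=0$. For $1\le s\le2r-1$ let $\Delta_s$ be the
set of pairs $(i,j)$ with $1\le i,j\le r$ and $i+j=s$, and put
\[
m_{i,j}(y)=y_{i,j+1}-y_{i+1,j},\qquad
L'_s=\{y\in L_s:m_{i,j}(y)=0\text{ for all }(i,j)\in\Delta_s\}.
\]
Let $\Lambda_s$ be the space of skew-symmetric matrices in $L_s$.

\begin{lemma}\label{lemma: hankel}
Let $1\le s\le2r-1$.
\begin{enumerate}
\item If $s\le r$ then $L'_s=F\cdot\diag(w_s,0_{r-s})\oplus L_{s+1}$.
\item If $s>r$ then $L'_s=L_{s+1}$.
\item In both cases $L'_s\cap\Lambda_s=\Lambda_{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le r$ the equations defining $L'_s$ in $L_s$ are
$y_{1,s}=y_{2,s-1}=\cdots=y_{s,1}$. For $s>r$ they are
\[
y_{s-r,r+1}=y_{s-r+1,r}=\cdots=y_{r,s-r+1}=y_{r+1,s-r},
\]
and the outer terms are zero by convention. This proves (1) and (2).
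Part (3) follows because $y_{1,s}=y_{s,1}$ forces $y_{1,s}=0$ when
$y$ is skew-symmetric.
\end{proof}

\subsection{Equations for the upper left block}

Let $x(g)$ be the upper left $r\times r$ block of $g\in G$. The map
$x:G\to M_{r\times r}(F)$ is a submersion. If
$h_i=\left(\begin{smallmatrix}u_i&P_i\\0&\eta_i\end{smallmatrix}\right)\in H$,
then
\[
x(\tr h_1\,g\,h_2)=\tr u_1\,x(g)\,u_2,\qquad x(\tr g)=\tr x(g).
\]
Hence
\[
Z_s=x^{-1}(L_s)\qquad\text{and}\qquad Z'_s=x^{-1}(L'_s)
\]
are closed $\thh$-stable submanifolds of $G$, with $Z_1=G$ and
$Z_s\supseteq Z'_s\supseteq Z_{s+1}$.

\begin{lemma}\label{lemma: first equations}
Let $1\le s\le2r-1$. If $\ee(Z_s)\ne0$ then $\ee(Z'_s)\ne0$.
\end{lemma}

\begin{proof}
For $(i,j)\in\Delta_s$ and $g\in Z_s$ put
\[
X_1(g)=-E_{i,j}\,\tr g,\qquad X_2(g)=E_{j,i}\,g.
\]
Then $\tr X_1(g)\,g=-gE_{j,i}g=-gX_2(g)$, which is
\eqref{eq: stabilizes}. All rows of $X_2(g)$ vanish except possibly
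the $j$th, which is $(g_{i,1},\dots,g_{i,n})$. The first $j$ entries
of this row vanish because $g\in Z_s$. As $j\le r$, we get
$X_2(g)\in\lh$ and $\nu(X_2(g))=x(g)_{i,j+1}$. In the same way, the
only possibly non-zero row of $X_1(g)$ is the $i$th, which is
$-(g_{1,j},\dots,g_{n,j})$ and has its first $i$ entries equal to
zero. So $X_1(g)\in\lh$ and $\nu(X_1(g))=-x(g)_{i+1,j}$. By
\eqref{eq: annihilates}, the function $m_{i,j}\circ x$ annihilates
$\ee(Z_s)$.

The map $x$ induces an $\thh$-equivariant submersion
$f:Z_s\to L_s/L'_s$ with $f^{-1}(0)=Z'_s$. On $L_s/L'_s$ the group
$\hh$ acts trivially and $\tau$ acts by an involution, so Lebesgue
measure is preserved. The forms $m_{i,j}$, $(i,j)\in\Delta_s$, span
the $F$-dual of $L_s/L'_s$. Now apply Lemma \ref{lemma: restriction}.
\end{proof}

\subsection{Equations for isotropy}

We write the elements of $Z_{2r}=x^{-1}(0)$ as
\[
g=\begin{pmatrix}0&B\\C&D\end{pmatrix},\qquad
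B,\ \tr C\in M_{r\times2k}(F),\quad D\in M_{2k\times2k}(F).
\]
Since $g$ is invertible, $B$ and $C$ have rank $r$. For $h_1,h_2$ as
above,
\begin{equation}\label{eq: action}
\tr h_1\,g\,h_2=\begin{pmatrix}
0&\tr u_1B\eta_2\\
\tr\eta_1Cu_2&\tr\eta_1D\eta_2+\tr P_1B\eta_2+\tr\eta_1CP_2
\end{pmatrix}.
\end{equation}
Define skew-symmetric $r\times r$ matrices
\[
a(g)=BJ\,\tr B,\qquad b(g)=\tr C\,JC=a(\tr g).
\]
By \eqref{eq: action}, the pair $(h_1,h_2)$ sends $(a,b)$ to
$(\tr u_1\,a\,u_1,\ \tr u_2\,b\,u_2)$, while $\tau$ interchanges $a$
and $b$.

The map $(a,b):Z_{2r}\to\Lambda_1\times\Lambda_1$ is a submersion.
Indeed, $B$ and $C$ vary independently. The differential of
$B\mapsto BJ\,\tr B$ sends $\dot B$ to $M-\tr M$, where
$M=\dot BJ\,\tr B$, and $M$ is an arbitrary $r\times r$ matrix
because $B$ has rank $r$. The same holds for $C$. It follows that
\[
Y_s=\{g\in Z_{2r}:a(g),\,b(g)\in\Lambda_s\},\qquad1\le s\le2r,
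\]
is a closed $\thh$-stable submanifold. We have $Y_1=Z_{2r}$, and
$Y_{2r}$ is defined by $a=b=0$.

\begin{lemma}\label{lemma: second equations}
Let $1\le s\le2r-1$. If $\ee(Y_s)\ne0$ then $\ee(Y_{s+1})\ne0$.
\end{lemma}

\begin{proof}
For $(i,j)\in\Delta_s$ let $\Sigma=E_{i,j}+E_{j,i}$, a symmetric
$r\times r$ matrix. For $g\in Y_s$ write $a=a(g)$ and put
\[
X_1(g)=\begin{pmatrix}\Sigma a&\Sigma BJ\,\tr D\\0&0\end{pmatrix},
\qquad
X_2(g)=\begin{pmatrix}0&0\\0&J\,\tr B\,\Sigma B\end{pmatrix}.
\]
Since $a$ and $J$ are skew-symmetric,
\[
gX_2(g)=\begin{pmatrix}0&a\Sigma B\\0&DJ\,\tr B\,\Sigma B\end{pmatrix}
=-\tr X_1(g)\,g,
\]
so \eqref{eq: stabilizes} holds. The matrix
$J\cdot J\,\tr B\,\Sigma B=-\tr B\,\Sigma B$ is symmetric. Hence
$X_2(g)\in\lh$, and $\nu(X_2(g))=0$. As $a\in L_s$, we have
$a_{j,l}=0$ for $l\le i$ and $a_{i,l}=0$ for $l\le j$. Thus
$E_{i,j}a$ and $E_{j,i}a$ are strictly upper triangular. Therefore
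$X_1(g)\in\lh$ and
\[
\nu(X_1(g))=a_{j,i+1}+a_{i,j+1}=m_{i,j}(a).
\]
(This includes the case $i=j$.) By \eqref{eq: annihilates}, the
function $m_{i,j}\circ a$ annihilates $\ee(Y_s)$. Applying $\tau$,
we see that $m_{i,j}\circ b$ does too.

The pair $(a,b)$ induces an $\thh$-equivariant submersion
$f:Y_s\to(\Lambda_s/\Lambda_{s+1})^2$ with $f^{-1}(0)=Y_{s+1}$. On
the target, $\hh$ acts trivially and $\tau$ interchanges the
factors. By Lemma \ref{lemma: hankel}(3) the forms $m_{i,j}$,
$(i,j)\in\Delta_s$, span the $F$-dual of $\Lambda_s/\Lambda_{s+1}$.
Again Lemma \ref{lemma: restriction} applies.
\end{proof}

\section{Proof by induction of Proposition \ref{prop: vanishing}}
\label{sec: induction}

We argue by induction on $n$. For $n=0$ the group $G$ is a point,
and every $T\in\ee(G)$ satisfies $T=-T$. For $r=0$ the proposition
is the following theorem, due to Aizenbud and Sayag for $F=\rr$
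\cite[Theorem A]{as} and to Sayag for $F=\cc$ \cite{say}.

\begin{lemma}\label{lemma: symplectic}
Every $Sp_{2k}\times Sp_{2k}$-invariant distribution on $G_{2k}$ is
invariant under transposition.
\end{lemma}

The matrix of the symplectic form used in these references differs
from $J_{2k}$ by conjugation by a permutation matrix, which commutes
with transposition. Haar measure, which is invariant under
transposition, identifies distributions with generalized functions.

From now on $r>0$, and we assume that $\ee_{r',2k'}(G_{r'+2k'})=0$
whenever $r'+2k'<n$.

\subsection{Splitting off a Whittaker block}

Let $1\le s\le r$. By Lemma \ref{lemma: hankel}(1), the entries
$g_{1,s},g_{2,s-1},\dots,g_{s,1}$ of an element $g\in Z'_s$ have a
common value $c(g)$. The function $c:Z'_s\to F$ is a submersion with
$c^{-1}(0)=Z_{s+1}$. It is invariant under the whole group $\thh$:
under $\hh$ because $\hh$ acts trivially on $L_s/L_{s+1}$, and under
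$\tau$ because $g_{1,s}=g_{s,1}$ on $Z'_s$. Let
$Z_s^\times=Z'_s\setminus Z_{s+1}$.

\begin{lemma}\label{lemma: split}
For $1\le s\le r$ we have $\ee(Z_s^\times)=0$.
\end{lemma}

\begin{proof}
Let
\[
S=\{\diag(cw_s,g'):c\in F^\times,\ g'\in G_{n-s}\}\subseteq Z_s^\times.
\]
The upper left $s\times s$ block of $g\in Z_s^\times$ is $y=cw_su$,
where $c=c(g)$ and $u\in U_s$ is uniquely determined. Writing
$g=\left(\begin{smallmatrix}y&\beta\\\gamma&\delta\end{smallmatrix}\right)$,
we have
\[
g=\begin{pmatrix}I_s&0\\\gamma y^{-1}&I_{n-s}\end{pmatrix}
\begin{pmatrix}cw_s&0\\0&\delta-\gamma y^{-1}\beta\end{pmatrix}
\begin{pmatrix}u&c^{-1}w_s\beta\\0&I_{n-s}\end{pmatrix}.
\]
Since $s\le r$, the first factor lies in $\tr H$ and the last lies
in $H$. This formula defines a smooth section of the action map
$S\times\thh\to Z_s^\times$ that sends each $z\in S$ to $(z,1)$. So
the action map is onto and is a submersion along $S\times\{1\}$. By
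equivariance it is a submersion everywhere, and $S$ is a slice.

Let $T\in\ee(Z_s^\times)$ and view $T_S$ as an element of
$\gf(F^\times\times G_{n-s})$. The map $h\mapsto\diag(I_s,h)$ embeds
$H_{r-s,2k}$ in $H$, and $\psi_{r,2k}$ restricts to $\psi_{r-s,2k}$.
The subgroup $H_{r-s,2k}\times H_{r-s,2k}$ and the element $\tau$
preserve $S$. They fix the coordinate $c$ and act on $g'$ in the
usual way. By Lemma \ref{lemma: slice}, the integral of $T_S$
against any test density on $F^\times$ lies in
$\ee_{r-s,2k}(G_{n-s})$, which is zero by induction. Products of
test densities span a dense subspace, so $T_S=0$ and $T=0$.
\end{proof}

\begin{lemma}\label{lemma: step}
Let $1\le s\le2r-1$. If $\ee(Z_s)\ne0$ then $\ee(Z_{s+1})\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: first equations} there is a non-zero
$T\in\ee(Z'_s)$. If $s>r$ then $Z'_s=Z_{s+1}$ by Lemma
\ref{lemma: hankel}(2), and we are done. Let $s\le r$. The
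restriction of $T$ to the open set $Z_s^\times$ vanishes by Lemma
\ref{lemma: split}, so $T$ is supported in $c^{-1}(0)$. Since $c$ is
$\thh$-invariant, Lemma \ref{lemma: multiply} provides a non-zero
element of $\ee(Z'_s)$ that is annihilated by $c$. Lemma
\ref{lemma: restriction}, with $f=c$ and the trivial action on
$W=F$, gives $\ee(Z_{s+1})\ne0$.
\end{proof}

\subsection{The totally isotropic locus}

It remains to treat $Y_{2r}$. The descent below is the analogue, for
generalized functions, of the totally isotropic case in
\cite[\S6.2]{os2}.

\begin{lemma}\label{lemma: isotropic}
We have $\ee(Y_{2r})=0$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the manifold of matrices $B\in M_{r\times2k}(F)$
of rank $r$ with $BJ\,\tr B=0$. If $r>k$ then $\mathcal I$ is empty,
and so is $Y_{2r}$. Assume that $r\le k$. Then $\mathcal I$ contains
$B_0=(I_r,0)$, and by Witt's theorem $Sp_{2k}$ acts transitively on
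$\mathcal I$ by right multiplication. By \eqref{eq: action}, the map
$g\mapsto(\tr C,B)$ from $Y_{2r}$ to the homogeneous space
$\mathcal I\times\mathcal I$ is equivariant for
$Sp_{2k}\times Sp_{2k}\subseteq\hh$. Its fibre $S$ over $(B_0,B_0)$
is therefore a slice. Explicitly, $S$ consists of the matrices
\[
\begin{pmatrix}0&I_r&0\\I_r&D_{11}&D_{12}\\0&D_{21}&\gamma\end{pmatrix}
\]
with $\gamma\in G_{n-2r}$ and $D_{11},D_{12},D_{21}$ arbitrary.

Let $T\in\ee(Y_{2r})$. The elements of $\hh$ with $u_i=I_r$ and
$\eta_i=I_{2k}$ lie in the kernel of $\theta$. By \eqref{eq: action}
they preserve $S$ and act by $D\mapsto D+\tr P_1B_0+\tr B_0P_2$.
These are all the translations of $(D_{11},D_{12},D_{21})$. By Lemma
\ref{lemma: slice}, $T_S$ is thus the pullback of some
$T'\in\gf(G_{n-2r})$ under the projection to $\gamma$. The element
$\tau$ preserves $S$ and transposes $\gamma$, so
\begin{equation}\label{eq: antisym}
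T'(\tr\gamma)=-T'(\gamma).
\end{equation}

Put $l=k-r$, so that $n-2r=r+2l$, and write $w=w_r$ and $J'=J_{2l}$.
Let
\[
\sigma=\begin{pmatrix}0&I_{2l}\\w&0\end{pmatrix},\qquad
h=\begin{pmatrix}u&P\\0&\eta'\end{pmatrix}\in H_{r,2l},
\qquad\text{so that}\quad
\sigma h\sigma^{-1}=\begin{pmatrix}\eta'&0\\wP&wuw\end{pmatrix}.
\]
With respect to the partition $(r,2l,r)$ of $2k$ we have
\[
J=\begin{pmatrix}0&0&w\\0&J'&0\\-w&0&0\end{pmatrix}.
\]
Set $p=wu^{-1}P$, $q=-J'\,\tr p\,w$ and $z=-\frac12w\,\tr q\,J'q$.
Direct multiplication shows that both factors of
\[
\eta=\begin{pmatrix}\tr u^{-1}&0&0\\0&\eta'&0\\0&0&wuw\end{pmatrix}
\begin{pmatrix}I_r&0&0\\q&I_{2l}&0\\z&p&I_r\end{pmatrix}
=\begin{pmatrix}\tr u^{-1}&0\\ *&\sigma h\sigma^{-1}\end{pmatrix}
\]
lie in $Sp_{2k}$. Consider the element
\[
\kappa=\bigl(\diag(u,I_{2k}),\ \diag(I_r,\eta)\bigr)\in\hh.
\]
By \eqref{eq: action} it sends $(B,C,D)$ to
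$(\tr u\,B\eta,\,C,\,D\eta)$. Since $\tr u\,B_0\eta=B_0$, it
preserves $S$, and it replaces $\gamma$ by
$\gamma\sigma h\sigma^{-1}$. Moreover
$\theta(\kappa)=\psi_{r,2l}(h)$. Lemma \ref{lemma: slice} now gives
\begin{equation}\label{eq: right equiv}
T'(\gamma\sigma h\sigma^{-1})=\psi_{r,2l}(h)\,T'(\gamma),\qquad
h\in H_{r,2l}.
\end{equation}

Define $T''(\gamma)=T'(\sigma\gamma\sigma^{-1})$. As
$\sigma^{-1}=\tr\sigma$, the relations \eqref{eq: antisym} and
\eqref{eq: right equiv} become
\[
T''(\tr\gamma)=-T''(\gamma),\qquad
T''(\gamma h)=\psi_{r,2l}(h)\,T''(\gamma).
\]
Together they imply $T''(\tr h\,\gamma)=\psi_{r,2l}(h)T''(\gamma)$.
Hence $T''\in\ee_{r,2l}(G_{n-2r})$. This space is zero by induction,
because $r>0$. Therefore $T_S=0$ and $T=0$.
\end{proof}

\subsection{Conclusion}

Consider the chain of $\thh$-stable submanifolds
\[
G=Z_1\supseteq Z_2\supseteq\cdots\supseteq Z_{2r}
=Y_1\supseteq Y_2\supseteq\cdots\supseteq Y_{2r}.
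\]
Suppose that $\ee(G)\ne0$. Repeated use of Lemma \ref{lemma: step}
gives $\ee(Z_{2r})\ne0$, and repeated use of Lemma
\ref{lemma: second equations} then gives $\ee(Y_{2r})\ne0$. This
contradicts Lemma \ref{lemma: isotropic}. The induction is complete
and Proposition \ref{prop: vanishing} is proved. By
\S\ref{sec: reduction}, so are Theorems \ref{thm: main} and
\ref{thm: dist} and their corollaries.

\end{document}
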